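# Benjamini's two-choice process is equidistributed in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Throw two uniform points on the circle, keep the one farther from the points kept so far, and repeat. Benjamini asked whether the resulting sequence is equidistributed. We prove that it is, almost surely. The same holds on every compact Riemannian manifold, for any number $k$ of candidates, and whether one keeps the farthest candidate, the nearest, or the $j$-th nearest. For the farthest-of-$k$ rule on a torus or cube we also prove a power-saving discrepancy bound, and we show that the root-mean-square discrepancy is at least of the Monte Carlo order $\sqrt n$.

## 1. Introduction

### The problem and previous results

Benjamini's question is recorded by Maillard and Paquette [MP1, "Open questions"]. They expect almost sure equidistribution both for the rule that keeps the farther point and for the rule that keeps the nearer point, and they note that the problem extends to other homogeneous spaces. The first rule is called *furthest-2* in [DFGR]. With $k$ candidates, it is the fixed-$k$ version of Mitchell's best-candidate sampling [Mi] and the basic algorithm of adaptive random testing [CLM].

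Previous theorems concern a more tractable one-dimensional variant, in which a gap is selected according to its length and then split at a *uniform* point.

- For Kakutani's rule, which splits the longest gap, Lootgieter [Lo] and van Zwet [vZ] proved equidistribution. Pyke and van Zwet [PvZ] proved a functional central limit theorem.
- Maillard and Paquette [MP1] introduced the $\Psi$-processes, which include the max-$k$ and min-$k$ gap rules, and proved convergence of the gap distribution.
- Junge [J] proved equidistribution for max-2 and some other $\Psi$-processes. Maillard and Paquette [MP2] extended this to a class containing all max-$k$ and min-$k$ rules.

These proofs use the evolution of the list of gap lengths under uniform splitting. In Benjamini's process the splitting is not uniform, and in higher dimensions there is no such list. To my knowledge his question has remained open even for two candidates on the circle.

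Specially designed *global* two-choice strategies achieve polylogarithmic discrepancy [DFGR, Q], but those results do not apply to Benjamini's local rule.

### Results

Let $\mathcal M$ be a complete connected smooth Riemannian manifold of dimension $d\ge1$, and write $|A|$ for volume. Let $M\subset\mathcal M$ be compact, of positive volume, with $|\partial M|=0$. Scale the metric so that $|M|=1$. Examples include all closed connected manifolds and all convex bodies.

For a finite nonempty $S\subset M$ and a probability density $\psi$ on $[0,1]$, put
$$D_S(x)=\operatorname{dist}(x,S),\qquad G_S(r)=|\{x\in M:D_S(x)\le r\}|,\qquad p_S(x)=\psi\big(G_S(D_S(x))\big).$$
Distance spheres are null sets, so $G_S(D_S(x))$ is uniform on $[0,1]$ when $x$ is uniform on $M$. Hence $p_S$ is a probability density.

Start from any finite nonempty $S_0$. Given $S_n$, sample $x_{n+1}$ with density $p_{S_n}$, and set $S_{n+1}=S_n\cup\{x_{n+1}\}$. Let $N_n(A)=\#\{i\le n:x_i\in A\}$. We assume throughout:

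**(H)** $\psi$ is continuous on $[0,1]$ and positive on $(0,1)$. For some $a\ge0$, the ratio $\psi(u)/(1-u)^a$ lies between two positive constants on $[\frac12,1)$.

Keeping the $j$-th nearest of $k$ uniform candidates corresponds to
$$\psi(u)=k\tbinom{k-1}{j-1}u^{j-1}(1-u)^{k-j},$$
which satisfies (H) with $a=k-j$. Benjamini's two rules are $\psi(u)=2u$ and $\psi(u)=2(1-u)$.

**Theorem 1.** *The sequence $(x_n)$ is almost surely equidistributed in $M$. More strongly, let $\mathcal A_n$ be deterministic finite families of Borel subsets of $M$ with $\log\#\mathcal A_n=o(n)$. Then almost surely*
$$\max_{A\in\mathcal A_n}\Big|\frac{N_n(A)}n-|A|\Big|\longrightarrow0 .$$

Taking all unions of cells, we get $\sum_{A\in\mathcal P_n}\big|N_n(A)/n-|A|\big|\to0$ for any deterministic partitions $\mathcal P_n$ with $o(n)$ cells. So uniformity holds at every scale above the typical spacing.

The condition $o(n)$ is optimal. Partition $M$ into $2n$ cells of equal volume. For every sequence, some union of $\lceil\varepsilon n\rceil$ cells has error at least $\varepsilon/2$, and there are only $e^{O(\varepsilon\log(1/\varepsilon))n}$ such unions.

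**Theorem 2.** *Let $M$ be $\mathbb R^d/\mathbb Z^d$ or $[0,1]^d$. Suppose also that $\psi$ is Lipschitz and $\psi(1)>0$, as for the farthest-of-$k$ rule.*

*(a) There is $\gamma=\gamma(d,\psi)>0$ such that almost surely*
$$\sup_A\big|N_n(A)-n|A|\big|=O(n^{1-\gamma}),$$
*where $A$ ranges over axis-parallel boxes.*

*(b) For every Borel set $A$ with $0<|A|<1$, we have $\liminf_n n^{-1}\operatorname{Var}N_n(A)>0$.*

### Method

The rule is local except for the common random function $G_{S_n}$. Following an idea of Junge [J], we compare a subregion with the whole space under this common environment. Unlike [J, MP2], we do not need the environment to converge.

We zoom in at a random point of $A$, and at a random point of $M$. Along a subsequence this gives two birth processes on $\mathbb R^d$ with the same unknown time-dependent rates. The main step, Theorem 6, shows that these rates determine the law of the process, without any weak-interaction or monotonicity assumption.

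The chain counting in its proof is a form of disagreement percolation [BM]. Related shielding arguments appear in the study of Poissonian colouring [Al, BBCS].

Below, $c$ and $C$ denote positive deterministic constants that may change from line to line, and $B(x,r)$ is a closed ball.

## 2. Continuous time and three lemmas

Let $\Lambda=\max\psi\ge1$. Take a unit-intensity Poisson process of *clocks* $(y,t,u)$ on $M\times(0,\infty)\times[0,\Lambda]$. A clock is *accepted*, and $y$ is added to the current set $S$ at time $t$, if $u\le p_S(y)$. Write $D_t,G_t,p_t$ for the functions of the set at time $t$, and put $\lambda_t(A)=\int_Ap_t$.

Births occur at rate one, and the successive sets form the chain $(S_n)$. Call $G_{t-}(D_{t-}(y))$ the *rank* of a birth. The pairs (time, rank) have deterministic compensator $dt\,\psi(u)\,du$, so they form a Poisson process. Note that $G_t(r)$ is nondecreasing in both variables.

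**Lemma 3.** *If $\log\#\mathcal A_n=o(n)$, then almost surely, for all large $n$ and all $A\in\mathcal A_n$,*
$$\big|N_n(A)-n|A|\big|\le\int_0^{2n}\big|\lambda_t(A)-|A|\big|\,dt+4\sqrt{n\log(n\,\#\mathcal A_n)}.$$

*Proof.* Sum $\mathbf 1_A(y)-|A|$ over the births up to time $t$, and subtract $\int_0^t(\lambda_s(A)-|A|)\,ds$. This is a martingale with jumps bounded by $1$ and predictable quadratic variation at most $t$. By the Bernstein–Freedman inequality, for $x\le n$, its absolute value exceeds $x$ before time $2n$ with probability at most $2e^{-x^2/(5n)}$. Apply a union bound and Borel–Cantelli. For large $n$, the $n$-th birth occurs before time $2n$. ∎

**Lemma 4 (holes).** *For each $\beta>0$ with $a\beta<1$ there is a constant $C_\beta$ such that almost surely, for all $v>0$,*
$$\epsilon(v):=\limsup_{t\to\infty}\Big(1-G_t\big((v/t)^{1/d}\big)\Big)\le C_\beta v^{-\beta}.$$

*Proof.* Let $0<\eta<\epsilon(v)$. Consider arbitrarily large $t$ with $G_t(h)<1-\eta$, where $h=(v/t)^{1/d}$. By (H) and the law of large numbers, at least $ct\eta^{a+1}$ births in $(t/2,t]$ have rank above $1-\eta$.

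Since $G_{s-}(h)<1-\eta$ for $s\le t$, each such birth is at distance more than $h$ from all earlier points. The balls of radius $h/2$ around these births are therefore disjoint, and $D_{t/2}>h/2$ on them. Each has volume at least $ch^d$, and their total volume outside $M$ is $o(1)$. Thus
$$cv\,\eta^{a+1}\le1-G_{t/2}(h/2)+o(1).$$
It follows that $cv\,\epsilon(v)^{a+1}\le\epsilon(v/2^{d+1})$.

A bound with exponent $\beta$ therefore gives one with exponent $(1+\beta)/(1+a)$. Start from $\epsilon\le1$ and iterate. The exponents increase to $1/a$, which is infinite if $a=0$. ∎

**Lemma 5 (local averages).** *Let $r\le1$. Let $W_x\in[0,1]$ be a jointly measurable function of $x$ and the unmarked clocks located in $B(x,r)$. Then for every Borel $A\subset M$,*
$$\mathbb P\Big(\Big|\int_A(W_x-\mathbb EW_x)\,dx\Big|>\varepsilon\Big)\le2\exp(-c\varepsilon^2r^{-d}).$$

*Proof.* Partition $M$ into $O(r^{-d})$ cells of diameter at most $r$. Clocks in different cells are independent. Changing those in one cell changes the integral by $O(r^d)$. Apply McDiarmid's bounded differences inequality. ∎

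## 3. A uniqueness theorem on $\mathbb R^d$

An *environment* is a measurable function $R:(0,1]\times[0,\infty]\to[0,\Lambda]$. Fix $0\le\theta<1$ and $\beta>d(1-\theta)$, and assume:

- **(R1)** $R_t(r)\le\bar R_t(r):=C_0(tr^d)^{-\theta}$ for $0<r<\infty$.
- **(R2)** $\inf\{R_t(r):K^{-1}\le tr^d\le K\}>0$ for every $K>1$.

Consider a unit-intensity Poisson process of clocks on $\mathbb R^d\times(0,1]\times[0,\Lambda]$, with each clock marked accepted or rejected. Let $X_t$ be the set of locations accepted by time $t$, and put $\rho_t(z)=\operatorname{dist}(z,X_t)$. Let $\mathcal F_t$ be generated by the marked clocks up to time $t$. We call the marked process a *solution* if:

- **(S1)** For each $j\ge1$, the unmarked clocks after time $2^{-j}$ are independent of $\mathcal F_{2^{-j}}$.
- **(S2)** Almost surely, each clock $(y,t,u)$ is accepted if and only if $u\le R_t(\rho_{t-}(y))$.
- **(S3)** For some $C$, we have $\mathbb P(\rho_t(z)>r)\le C(tr^d)^{-\beta}$ for all $z,t,r$.

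We do not assume translation invariance, or that the marks are functions of the clocks.

**Theorem 6.** *Under (R1) and (R2), the law of $X_1$ is the same for all solutions.*

### 3.1 Shielding

Fix $\alpha$ with
$$\frac1{1+\beta}<\alpha<\frac1{1+d(1-\theta)},$$
and let $q=2^{1/(2d)}$. Given a large $L$ and an integer $j\ge1$, define for $0\le i\le j$
$$t_i=2^{i-j},\quad \ell_i=Lq^i,\quad r_i=\ell_it_i^{-1/d},\quad h_i=\ell_i^{\alpha}t_i^{-1/d},\quad m_i=\big\lfloor(1-q^{-1})\ell_i^{1-\alpha}\big\rfloor .$$
Put $B_i=B(0,r_i)$. Then $r_{i+1}=r_i/q$, $\ r_{i+1}+m_ih_i\le r_i$, and $r_j\ge L$. The balls shrink, but they grow relative to the typical spacing $t_i^{-1/d}$.

Fix the clocks. A *history* is an increasing family $(Z_s)_{t_0\le s\le1}$ of locally finite sets that *obeys $R$ in $B_0$*. This means that a point $y\in B_0$ is added at time $s>t_0$ exactly when there is a clock $(y,s,u)$ with $u\le R_s(\operatorname{dist}(y,Z_{s-}))$. Nothing is required outside $B_0$.

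A history is *shielded* if the following hold for every $0\le i<j$.

**(a$_i$)** $\operatorname{dist}(y,Z_{t_i})\le h_i$ whenever $|y|\le r_i-h_i$.

**(b$_i$)** There is no chain of clocks $(y_\nu,s_\nu,u_\nu)$, $1\le\nu\le m_i$, located in $B_i$, with $t_{i+1}\ge s_1>\dots>s_{m_i}>t_i$ and
$$|y_\nu-y_{\nu+1}|\le h_i,\qquad u_\nu\le\bar R_{t_i}(|y_\nu-y_{\nu+1}|)\qquad(\nu<m_i).$$

**Lemma 7.** *Assume (R1). Let $Z,Z'$ be histories for the same clocks, with $Z_{t_0}\cap B_0=Z'_{t_0}\cap B_0$. If $Z$ is shielded, then so is $Z'$, and $Z_1\cap B_j=Z'_1\cap B_j$.*

*Proof.* We show by induction that the histories agree in $B_i$ at time $t_i$. This suffices, because (a$_i$) depends only on $Z_{t_i}\cap B_i$.

Assume agreement at step $i$. Call a clock in $B_i$ with time in $(t_i,t_{i+1}]$ *discordant* if exactly one history accepts it.

Let $(y,s,u)$ be discordant, with $|y|\le r_i-h_i$. The distances from $y$ to $Z_{s-}$ and $Z'_{s-}$ differ, and both are at most $h_i$ by (a$_i$). The smaller distance is attained at a point $y'\in B_i$ that belongs to only one of the two sets. So $y'$ is the location of an earlier discordant clock. One history accepts $(y,s,u)$, and $\bar R$ is nonincreasing in both variables, so $u\le\bar R_{t_i}(|y-y'|)$.

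If some discordant clock were located in $B_{i+1}$, we could iterate this step, since $r_{i+1}+m_ih_i\le r_i$. That would produce a chain forbidden by (b$_i$). ∎

**Lemma 8.** *For any solution, $\mathbb P(X\text{ is not shielded})\to0$ as $L\to\infty$, uniformly in $j$.*

*Proof.* Cover $B_i$ by $O(\ell_i^{d(1-\alpha)})$ balls of radius $h_i/2$. If (a$_i$) fails, then $\rho_{t_i}>h_i/2$ at one of their centres. By (S3), this has probability at most $C\ell_i^{d(1-\alpha-\alpha\beta)}$. The exponent is negative.

By the multivariate Mecke formula, the expected number of chains in (b$_i$) is at most
$$\Lambda|B_i|\frac{t_i^{m_i}}{m_i!}\Big(\int_{|y|\le h_i}\bar R_{t_i}(|y|)\,dy\Big)^{m_i-1}\le C\ell_i^d\Big(\frac{C\ell_i^{\alpha d(1-\theta)}}{m_i}\Big)^{m_i}\le C\ell_i^d\,2^{-m_i}.\tag{1}$$
The last step holds for large $L$, because $\alpha d(1-\theta)<1-\alpha$. Now sum both bounds over $\ell_i=Lq^i$. ∎

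### 3.2 One solution can imitate another

**Lemma 9.** *Let $X,X'$ be solutions and let $L,\varepsilon>0$. There is $p>0$ such that for every $t=2^{-j}$ and every measurable family $\mathcal E$ of finite subsets of $B=B(0,Lt^{-1/d})$,*
$$\mathbb P(X_t\cap B\in\mathcal E)\ge\varepsilon\quad\Longrightarrow\quad\mathbb P(X'_t\cap B\in\mathcal E)\ge p .$$

*Proof.* The scaling $(y,s)\mapsto(t^{1/d}y,s/t)$ preserves all the hypotheses and their constants. So we may take $t=1$, provided that $p$ depends only on those constants and on $L,\varepsilon$.

Call a subset of $B$ *regular* if it has at most $N$ points, all at distance at least $\delta$ from each other and from $\partial B$. Choose $N$ and $\delta$ so that the set of all clock locations in $B$ is regular with probability at least $1-\varepsilon/2$. Subsets of regular sets are regular.

Let $\mathcal E'$ consist of the regular members of $\mathcal E$. Let $\nu=\sum_n\mathrm{Leb}^{\otimes n}/n!$, viewed as a measure on finite subsets of $B$. The expected number of subsets of the clock locations that belong to $\mathcal E'$ is
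$$\int_{\mathcal E'}\Lambda^{\#\xi}\,\nu(d\xi)\ \ge\ \mathbb P(X_1\cap B\in\mathcal E')\ \ge\ \varepsilon/2.\tag{2}$$

Choose $\tau\in\{\frac12,\frac14,\dots\}$ with $\Lambda\tau|B|\le\frac14$. By (S3), choose $K$ with $\mathbb P(\rho'_\tau(0)>K)\le\frac14$. The event
$$F=\{X'_\tau\cap B=\emptyset,\ \rho'_\tau(0)\le K\}\in\mathcal F'_\tau$$
has probability at least $\frac12$. By (R2), there is $b\in(0,1]$ such that $R_s(r)\ge b$ for $\tau\le s\le1$ and $\delta\le r\le K+L$.

Suppose that $F$ occurs, that every clock in $B$ after time $\tau$ has $u\le b$, and that the locations of these clocks form a member of $\mathcal E'$. Whatever happens outside $B$, each of these clocks finds its nearest existing point at a distance in $[\delta,K+L]$. So all of them are accepted. By (S1) and (2),
$$\mathbb P(X'_1\cap B\in\mathcal E)\ge\tfrac12e^{-\Lambda|B|}\int_{\mathcal E'}\big(b(1-\tau)\big)^{\#\xi}\nu(d\xi)\ge\frac\varepsilon4\,e^{-\Lambda|B|}\Big(\frac b{2\Lambda}\Big)^N.\qquad∎$$

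### 3.3 Proof of Theorem 6

The probability $p$ may be far smaller than the failure probability in Lemma 8. The following argument needs only that $p$ is positive and independent of $j$.

Let $X,X'$ be solutions. Let $f$ be a measurable $[0,1]$-valued function of the configuration in a fixed ball. Put $\mu=\mathbb Ef(X_1)$ and $\mu'=\mathbb Ef(X'_1)$. By symmetry, it suffices to prove $\mu\le\mu'$.

By reverse martingale convergence, $\mathbb E[f(X'_1)\mid\mathcal F'_{2^{-j}}]$ converges almost surely to a variable of mean $\mu'$. The event that this limit is at most $\mu'$ has positive probability and belongs to every $\mathcal F'_t$. Condition on this event.

By (S1), the clocks remain Poisson and (S1) still holds. Property (S2) persists, and (S3) holds with a larger constant. Conditional expectations given $\mathcal F'_t$ are unchanged on the event. So the conditioned process, still called $X'$, is a solution. With $\mu'$ keeping its original value, it satisfies
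$$\lim_{j\to\infty}\mathbb E[f(X'_1)\mid\mathcal F'_{2^{-j}}]\le\mu'\quad\text{almost surely.}\tag{3}$$

Fix $\varepsilon\in(0,1)$. Choose $L$ so large that $f$ depends only on $B(0,L)$ and, for every $j$, $X$ is shielded with probability at least $1-\varepsilon$.

For a finite $\xi\subset B_0$, let $Y^\xi$ be the history that starts from $\xi$ at time $t_0=2^{-j}$ and has no points outside $B_0$. It is a function of $\xi$ and finitely many clocks after $t_0$. Define
$$H_j(\xi)=\mathbb E\big[f(Y^\xi_1)\,\mathbf 1\{Y^\xi\text{ is shielded}\}\big].$$
Lemma 7 and (S1) give
$$\mathbb EH_j(X_{t_0}\cap B_0)\ge\mu-\varepsilon,\qquad \mathbb E[f(X'_1)\mid\mathcal F'_{t_0}]\ge H_j(X'_{t_0}\cap B_0).$$

Since $0\le H_j\le1$, the first inequality implies that $H_j(X_{t_0}\cap B_0)\ge\mu-2\varepsilon$ with probability at least $\varepsilon$. Apply Lemma 9 to $\mathcal E=\{H_j\ge\mu-2\varepsilon\}$. The second inequality then gives
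$$\mathbb P\Big(\mathbb E[f(X'_1)\mid\mathcal F'_{2^{-j}}]\ge\mu-2\varepsilon\Big)\ge p>0\quad\text{for all }j.$$
By (3), $\mu-2\varepsilon\le\mu'$. Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

We will show that if $\log\#\mathcal A_n=o(n)$, then almost surely
$$\max_{A\in\mathcal A_{\lceil t\rceil}}\big|\lambda_t(A)-|A|\big|\to0\qquad(t\to\infty).\tag{4}$$
This suffices. Apply (4), for each integer $K$, to the families $\bigcup_{m\le Kn}\mathcal A_m$. The integral in Lemma 3 is then at most $n/K+o(n)$, uniformly over $A\in\mathcal A_n$, and $K$ is arbitrary. Equidistribution follows by using a countable convergence-determining class of sets.

We may assume that $M\in\mathcal A_n$ for all $n$.

**Step 1: local pictures.** Fix $r_*>0$ smaller than the injectivity radius of $\mathcal M$ at every point of $M$. For an integer $T$, a point $x\in M$, and a linear isometry $e$ from $\mathbb R^d$ to the tangent space at $x$, put
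$$\varphi(z)=\exp_x(T^{-1/d}ez),\qquad|z|<r_*T^{1/d}.$$
On bounded sets, the rescaled pulled-back distance and volume density converge to the Euclidean ones, uniformly in $(x,e)$.

The *picture* at $(x,e)$ consists of the triples $(z,t,u)$ with $t\le1$ for which $(\varphi(z),tT,u)$ is a clock, together with their marks. It is a point measure on $\mathbb R^d\times[0,1]\times[0,\Lambda]\times\{0,1\}$, and we use the vague topology.

For a fixed realization of the whole process, let $Q_{T,A}$ be the law of the picture $\omega$ when $x$ is uniform in $A$ and $e$ is uniform. The set of $x\in M$ within distance $O(T^{-1/d})$ of $S_0\cup\partial M$ has volume $o(1)$, so these $x$ do not affect any limit below.

Let $t=2^{-j}$. Let $f_1,f_2\ge0$ be continuous and compactly supported, with $f_1$ supported at times before $t$. Let $f_2$ be supported at times after $t$ and not depend on the mark. We also allow $t=0$, with $f_1=0$ and no restriction on the times in the support of $f_2$. Put $\mathcal L(f_2)=\exp(-\int(1-e^{-f_2}))$. We claim that almost surely
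$$\max_{A\in\mathcal A_T,\ |A|>0}|A|\cdot\Big|\int e^{-\langle f_1,\omega\rangle}\big(e^{-\langle f_2,\omega\rangle}-\mathcal L(f_2)\big)\,Q_{T,A}(d\omega)\Big|\to0.\tag{5}$$

To see this, condition on the process up to time $tT$. This fixes the factor $e^{-\langle f_1,\omega\rangle}$. The factor $e^{-\langle f_2,\omega\rangle}$ depends only on later clocks within distance $O(T^{-1/d})$ of $x$. Its conditional mean is $\mathcal L(f_2)+o(1)$, uniformly outside a set of $x$ of volume $o(1)$.

Apply Lemma 5 to the later clocks, with $W_x$ the average over $e$ of the product of the two factors. For each $A$, a deviation of size $\varepsilon$ has probability at most $2e^{-c\varepsilon^2T}$. A union bound over the $e^{o(T)}$ sets and Borel–Cantelli give (5).

Now fix a realization for which Lemma 4 holds, and (5) holds for all these $t$ and for countable dense families of test functions. Suppose that (4) fails. Then there are $s_i\to\infty$, $T_i=\lceil s_i\rceil$ and $A_i\in\mathcal A_{T_i}$ such that
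$$\inf_i\big|\lambda_{s_i}(A_i)-|A_i|\big|>0.\tag{6}$$
Since $\lambda_t(A)\le\Lambda|A|$, we have $\eta:=\inf_i|A_i|>0$.

By (5) with $t=0$, the unmarked pictures under $Q_{T_i,A_i}$ and $Q_{T_i,M}$ converge in law to the unit Poisson process. The marked pictures are therefore tight. Pass to a subsequence along which they converge to marked processes $X^A$ and $X^M$. By (5), both satisfy (S1).

**Step 2: the limiting environment.** Define
$$g_t(r)=\mathbb P(\rho^M_t(0)\le r),\qquad R_t(r)=\psi(g_t(r)).$$
Accepted clocks form a subset of a Poisson process, so $g$ is continuous on $(0,1]\times[0,\infty)$. For the same reason,
$$G_{tT_i}(rT_i^{-1/d})\to g_t(r).\tag{7}$$
By monotonicity in $t$ and $r$, this convergence is locally uniform, and it also holds for left limits in time.

Choose $\beta$ with $d/(1+ad)<\beta<1/a$, and set $\theta=a\beta$. Then $\theta<1$ and $\beta>d(1-\theta)$. Domination by the clocks and Lemma 4 give
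$$e^{-\Lambda t|B(0,r)|}\le1-g_t(r)\le C_\beta(tr^d)^{-\beta}.\tag{8}$$
Since $\psi(u)\le C(1-u)^a$, this proves (R1).

Fix $z\in\mathbb R^d$. The geodesic flow preserves Liouville measure. Hence, for $x$ uniform in $A$ and $e$ uniform, $\varphi(z)$ has density at most $1/|A|$ on $\mathcal M$. For $A=A_i$ or $A=M$, it lies in $M$ with probability tending to one. Taking limits gives
$$\mathbb P(\rho_t(z)>r)\le\eta^{-1}(1-g_t(r))\ \text{ for both processes},\qquad\mathbb P(\rho^M_t(z)<r)\le g_t(r).$$
The first bound and (8) prove (S3).

By (8), there is $v$ with $g_t((v/t)^{1/d})\ge\frac12$ for all $t$. Cover $B(0,(v/t)^{1/d})$ by open balls of radius $r$ and use the second bound. This yields
$$g_t(r)\ge c\min(1,tr^d).$$
Together with (8), this keeps $g_t(r)$ in a compact subset of $(0,1)$ when $K^{-1}\le tr^d\le K$. So (R2) holds.

**Step 3: the acceptance rule.** By Skorokhod representation, we may assume that the pictures converge almost surely. A limiting clock $(z,t,u)$ is a limit of clocks with the same mark. The limiting clocks have distinct positive times, and $\rho_{t-}(z)<\infty$ by (S3). So the rescaled nearest-point distances seen by the approximating clocks converge to $\rho_{t-}(z)$.

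By (7), their acceptance thresholds converge to $R_t(\rho_{t-}(z))$. This gives (S2) unless $u=R_t(\rho_{t-}(z))$. Equality would require a second clock, located at some $z'$, with $u=R_t(|z-z'|)$. By the Mecke formula, almost surely there is no such pair.

**Step 4: conclusion.** The processes $X^A$ and $X^M$ are solutions for the same environment. By Theorem 6, $\rho^A_1(0)$ and $\rho^M_1(0)$ have the same law. Since $s_i/T_i\to1$, (7) gives
$$\lim_i\frac{\lambda_{s_i}(A_i)}{|A_i|}=\mathbb ER_1(\rho^A_1(0))=\mathbb ER_1(\rho^M_1(0))=\lim_i\lambda_{s_i}(M)=1 .$$
This contradicts (6), and proves Theorem 1. ∎

## 5. Proof of Theorem 2(a)

Now $a=0$. Put $b=\min_{[1/2,1]}\psi>0$. By Lemma 4, there are a constant $v_0$ and an almost surely finite time $t_*$ such that
$$G_{t-}\big((v_0/t)^{1/d}\big)\ge\tfrac12\qquad(t>t_*).\tag{9}$$
Large holes are therefore filled at rate at least $b$ per unit volume. This lets us force shielding by conditions on the clocks alone.

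**Lemma 10 (regeneration).** *There is a constant $L$ with the following property. For $J\ge1$ put $w=L2^{J/d}$. There is an event $\mathcal R_J$, depending only on the clocks in $B(0,w)\times(0,1]\times[0,\Lambda]$, with $\mathbb P(\mathcal R_J^c)\le Ce^{-cJ}$, on which the following holds.*

*Let $R$ be any environment with $R_t(r)\ge b$ whenever $t>2^{-J-1}$ and $tr^d\ge v_0$. Let $(Z_t)_{0\le t\le1}$ and $(Z'_t)_{0\le t\le1}$ be increasing families of locally finite sets that have no points in $B(0,w)$ at time $0$ and obey $R$ in that ball. Then*
$$\operatorname{dist}(0,Z_1)=\operatorname{dist}(0,Z'_1).$$

*Proof.* Use the notation of §3.1 with $\theta=0$, $C_0=\Lambda$ and $\alpha=1/(d+2)$. Every environment then satisfies (R1), and both Lemma 7 and (1) apply.

For $l\ge0$, call the time interval $(2^{-l-1},2^{-l}]$ *slab $l$*. For $1\le j\le J$ we define events $E_{j,l}$, depending only on the clocks of slab $l$ located in $B_0=B(0,L2^{j/d})$.

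- For $l>j$: there are no such clocks.
- For $l=j$: all such clocks have $u\le b$. Their locations satisfy (a$_0$), and are more than $(2^{j+1}v_0)^{1/d}$ from each other and from $\partial B_0$.
- For $l<j$, with $i=j-l-1$: condition (b$_i$) holds, and every $y$ with $|y|\le r_{i+1}-h_{i+1}$ is within $h_{i+1}/2$ of a clock of the slab with $u\le b$.

Suppose that $E_j=\bigcap_lE_{j,l}$ occurs. Both families accept all the clocks of slab $j$ in $B_0$. So they agree in $B_0$ at time $2^{-j}$ and satisfy (a$_0$).

A clock in $B_0$ with time in $(t_i,t_{i+1}]$ and $u\le b$ is either accepted or has an existing point within distance $(v_0/t_i)^{1/d}$. For large $L$ this distance is at most $h_{i+1}/2$. Hence (a$_i$) holds for all $i\le j$. By Lemma 7, $Z_1$ and $Z'_1$ agree in $B_j$. By (a$_j$), they have a point there. So we may take $\mathcal R_J=\bigcup_{j\le J}E_j$.

It remains to bound the probability. For $l<j$, (1) and a covering argument give
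$$\mathbb P(E_{j,l}^c)\le C\ell_i^d\big(2^{-m_i}+e^{-c\ell_i^{\alpha d}}\big)\le C/\ell_i .$$
By scaling, $\mathbb P(E_{j,j})$ does not depend on $j$. It is positive for large $L$, as one sees by slightly perturbing a lattice of suitable spacing. For $l>j$, we have $\mathbb P(E_{j,l})=\exp(-CL^d2^{j-l})$. Thus, after fixing a large $L$,
$$\mathbb P(E_{j,l}^c)\le Ce^{-c|j-l|},\qquad\mathbb P(E_j)=\prod_l\mathbb P(E_{j,l})\ge p>0.$$

Let $\mathcal J$ be the set of multiples of a large integer $K$ in $[1,J]$, and put $m=\#\mathcal J$. For $j\in\mathcal J$, the events $\bigcap_{|l-j|<K/2}E_{j,l}$ are independent. By Hoeffding's inequality, at least $pm/2$ of them occur, except with probability $e^{-p^2m/2}$.

Let $\zeta_l$ count the $j\in\mathcal J$ with $|j-l|\ge K/2$ for which $E_{j,l}$ fails. The variables $\zeta_l$ are independent. If $j$ is a counted index farthest from $l$, then $\zeta_l\le1+2|j-l|/K$. Hence
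$$\mathbb Ee^{\zeta_l}\le1+\sum_{j\in\mathcal J,\ |j-l|\ge K/2}Ce^{1+(2/K-c)|j-l|}.$$
For a large fixed $K$, the product of these bounds over $l$ is at most $e^{pm/4}$. So $\sum_l\zeta_l<pm/2$, except with probability $e^{-pm/4}$. Outside the two exceptional events, some $E_j$ occurs. ∎

The true environment depends on the clocks. We deal with this by a union bound over discretized environments.

**Discretization.** Fix a large real $T$. Put $J=\lfloor\frac1{20}\log_2T\rfloor$, $w=L2^{J/d}$ and $N=\lceil T^{1/5}\rceil$. The true rescaled environment is $R=\psi\circ g$, where now $g_t(r)=G_{tT-}(rT^{-1/d})$, with $G_{0-}=G_0$.

Divide $[0,1]\times[0,2w]$ into an $N\times N$ grid that is uniform in the coordinates $(t,r^d)$. On each cell, let $g^-$ be the value of $g$ at the lower left corner, rounded down to a multiple of $1/N$. Let $g^+$ be its value at the upper right corner, rounded up. On the line $t=1$, use the two endpoints of each grid edge instead. Set $g^\pm_t(\infty)=1$.

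Then $g^-\le g\le g^+$. By telescoping along diagonals, the average of $g^+-g^-$ in the coordinates $(t,r^d)$ is at most $4/N$. The same bound holds for its average on the line $t=1$. There are at most $\exp(CN^2\log N)$ possible *brackets* $(g^-,g^+)$.

**Local approximation.** Fix a deterministic bracket. Put $R^-=\psi\circ g^-$ and $\Delta=\operatorname{Lip}(\psi)(g^+-g^-)$. Let $M'$ be the set of $x\in M$ at distance more than $wT^{-1/d}$ from $S_0\cup\partial M$. Then $|M\setminus M'|\le CwT^{-1/d}$.

For $x\in M'$, translate $x$ to $0$, and rescale space by $T^{1/d}$ and time by $1/T$. On the torus, use the periodic lift. Let $Y$ start empty and obey $R^-$, using only the clocks in $B(0,w)$. Put $\delta=\operatorname{dist}(0,Y_1)$.

Call $x$ *good* if $\mathcal R_J$ occurs and no two distinct clocks $(y,t,u),(y',t',u')$ in this window satisfy
$$|u-R^-_t(|y-y'|)|\le\Delta_t(|y-y'|).$$
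Define $U_x=R^-_1(\delta)$. Define $V_x=\min(\Lambda,\Delta_1(\delta))$ if $x$ is good, and $V_x=\Lambda$ otherwise. These variables depend only on the clocks within $wT^{-1/d}$ of $x$, and $\kappa=\mathbb EU_x$ does not depend on $x\in M'$.

By the Mecke formula, the expected number of pairs as above is at most $Cw^{2d}/N$. Bounding $\Delta_1(\delta)$ by the sum of $\Delta_1(|y|)$ over the clocks in the window gives $\mathbb E\Delta_1(\delta)\le Cw^d/N$. Therefore
$$\mathbb EV_x\le Ce^{-cJ}+Cw^{2d}/N\le CT^{-c}.$$

Suppose that the bracket is the one built from the true $g$, and that $T2^{-J-1}>t_*$. At a good $x$, the family $Y$ also obeys $R$. By (9) and Lemma 10, $T^{1/d}D_T(x)=\delta$. Almost surely no clock has time exactly $T$, so
$$|p_T(x)-U_x|\le V_x\qquad(x\in M').\tag{10}$$

**Averaging.** Apply Lemma 5 to $U/\Lambda$ and $V/\Lambda$ on $A\cap M'$, with $\varepsilon=T^{-1/10}$. Each failure probability is at most $2\exp(-cT^{3/4})$. Take a union bound over the $\exp(O(T^{2/5}\log T))$ brackets and all boxes $A$ with corners in $\lceil T\rceil^{-1}\mathbb Z^d$.

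Outside an event of probability $C\exp(-cT^{3/4})$, and provided $T2^{-J-1}>t_*$, (10) now gives
$$\big|\lambda_T(A)-\kappa|A|\big|\le CT^{-\gamma}$$
for all these boxes. Here $\gamma\in(0,\frac12)$ is a constant and $\kappa$ belongs to the true bracket. The choice $A=M$ shows that $|\kappa-1|\le CT^{-\gamma}$. Since $p_T\le\Lambda$, it follows that $\big|\lambda_T(A)-|A|\big|\le CT^{-\gamma}$ for all boxes.

The failure probabilities are integrable in $T$. By Fubini's theorem, almost surely this bound holds outside a set of $T$ of finite Lebesgue measure. Apply Lemma 3 to the boxes with corners in $n^{-1}\mathbb Z^d$. Every box lies between two of these (the inner one possibly empty) whose volumes differ by $O(1/n)$. This proves Theorem 2(a). ∎

## 6. Proof of Theorem 2(b)

We work in discrete time, and show that the last $\varepsilon n$ steps create fluctuations that the rule has no time to correct.

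**Step 1: holes have exponential tails.** By (9) and the law of large numbers for the birth times, the event
$$F=\big\{G_{S_{\lfloor n/4\rfloor}}\big((5v_0/n)^{1/d}\big)\ge\tfrac12\big\}$$
has probability tending to one. Let $r\ge2(5v_0/n)^{1/d}$ and $i\ge\lfloor n/4\rfloor$. On $F$, if $D_{S_i}(x)>r$, then $p_{S_i}\ge b$ on $B(x,r/2)\cap M$, which has volume at least $cr^d$. Hence
$$\mathbb P\big(F,\ D_{S_{\lfloor n/2\rfloor}}(x)>r\big)\le e^{-cnr^d}.$$
By Fubini's theorem and Markov's inequality, for large $n$ we have $\int_M\exp(cnD_{S_{\lfloor n/2\rfloor}}^d)\le C$ with probability at least $\frac12$.

Let $m=\lfloor\varepsilon n\rfloor$, with $\varepsilon\le\frac12$. Condition on the first $n-m$ steps, and suppose that this last event occurs. Writing $D=D_{S_{n-m}}$, we have
$$\int_MD^{dj}\le(C/n)^j\,j!\qquad(j\ge1).\tag{11}$$
The constants here and in Step 2 do not depend on $\varepsilon$.

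**Step 2: one extra point has little influence.** Put $\chi(y,x)=\mathbf 1\{\operatorname{dist}(x,y)<D(x)\}$. Let $S,S'\supset S_{n-m}$. If $D_S(x)\ne D_{S'}(x)$, then $\chi(y,x)=1$ for some $y\in S\triangle S'$. Also $\|G_S-G_{S'}\|_\infty\le|\{D_S\ne D_{S'}\}|$. Since $\psi$ is bounded and Lipschitz,
$$|p_S(x)-p_{S'}(x)|\le\sum_{y\in S\triangle S'}\mathcal K(y,x),\qquad \mathcal K(y,x)=C\Big(\chi(y,x)+\int_M\chi(y,x')\,dx'\Big).$$
We regard $\mathcal K$ and $\chi$ as integral operators, integrating over the second variable.

Run the chains from $S$ and $S\cup\{y\}$, coupling each step maximally. At each step, the new points of the symmetric difference have intensity equal to the absolute difference of the two densities. So the mean measure $\mu_i$ of the symmetric difference satisfies $\mu_{i+1}\le\mu_i(I+\mathcal K)$, with $\mu_0\le\delta_y$. The expected number of new discordant points within $m$ steps is therefore at most
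$$\iota(y)=\sum_{j\ge1}\binom mj(\mathcal K^j1)(y).$$

The quantity $\int\chi^j1$ is the volume of the set of paths $(y_0,\dots,y_j)$ with $\operatorname{dist}(y_{i-1},y_i)<D(y_i)$ for $1\le i\le j$. Split according to the index $i\ge1$ that maximizes $D(y_i)$. Every step of the path is shorter than this maximum, so (11) gives
$$\int\chi^j1\le j\int(CD^d)^j\le(C'/n)^j\,j!.$$

Expanding $\mathcal K^j$ expresses $\int\mathcal K^j1$ as $C^j$ times a sum of $2^j$ products $\prod_\nu\int\chi^{j_\nu}1$, each with $\sum_\nu j_\nu=j$. Since $\prod_\nu j_\nu!\le j!$, we get $\int\mathcal K^j1\le(C/n)^j\,j!$. Thus
$$\int_M\iota\le\sum_{j\ge1}(C\varepsilon)^j,\tag{12}$$
which tends to $0$ with $\varepsilon$.

**Step 3: the martingale increments.** Under volume measure, $p_S$ always has the same distribution as $\psi$ has on $[0,1]$, and $\psi>0$ almost everywhere. So there is $c_A>0$ such that, for every $S$, both $A$ and its complement have $p_S$-probability at least $c_A$. By (12), fix $\varepsilon$ so small that $\Lambda\int\iota\le c_A/2$.

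Let $\mathcal N_i=\mathbb E[N_n(A)\mid x_1,\dots,x_i]$. For $n-m<i\le n$, compare $n-i$ further steps from $S_{i-1}\cup\{x_i\}$ with $n-i$ further steps from $S_{i-1}$. By Step 2,
$$\mathcal N_i-\mathcal N_{i-1}=\mathbf 1_A(x_i)-z_{i-1}+\mathrm{err}_i,\qquad|\mathrm{err}_i|\le\iota(x_i),$$
where $z_{i-1}$ is determined by the first $i-1$ steps.

Given those steps, the mean of $|\mathbf 1_A(x_i)-z_{i-1}|$ is at least $c_A$, and the mean of $|\mathrm{err}_i|$ is at most $c_A/2$. So the increment has conditional second moment at least $c_A^2/4$. This holds on an event of probability at least $\frac12$. By orthogonality of martingale increments,
$$\operatorname{Var}N_n(A)\ge\lfloor\varepsilon n\rfloor\,c_A^2/8$$
for all large $n$. ∎

## 7. Remaining questions

We have not determined the optimal exponent in Theorem 2(a), and we obtain no rate when $\psi(1)=0$. The proof of Theorem 1 also leaves open whether the rescaled distance distribution $G_{S_n}(rn^{-1/d})$ converges.
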